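\documentclass[10pt, leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\dist{{\rm dist}\,}

\title{\bf A capacity criterion for composition operators with small approximation
numbers on the Hardy spaces of the polydisk and of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} On the Hardy space of a product of balls $\Omega\subseteq\C^d$, we
characterize the composition operators such that $a_n(C_\Phi)\lesssim \e^{-c\,n^{1/d}}$ for
some $c>0$, and those which obey the spectral radius type formula. Both criteria use the
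Monge-Amp\`ere capacity of thin neighborhoods of sets carrying most of the pull-back measure.
A subdomain of $\Omega$ is the image of a symbol with this decay if and only if its capacity is
finite. On the polydisk, for $d\geq2$, this decay occurs for a continuous non-degenerate symbol
mapping the torus onto the whole closed polydisk, and $[a_n(C_\Phi)]^{1/n^{1/d}}$ may have no
limit, even when $\|\Phi\|_\infty<1$.
\medskip

\noindent\emph{Key-words}: approximation numbers; composition operator; Hardy space;
Monge-Amp\`ere capacity; pluricomplex Green function; polydisk.
\medskip

\noindent\emph{MSC numbers} -- \emph{Primary}: 47B33 -- \emph{Secondary}: 32A35 -- 32U20 --
32U35 -- 41A46 -- 47B06

\section{Introduction and notation}

\subsection{Introduction}

Our aim is to decide which composition operators $C_\Phi f=f\circ\Phi$ on the Hardy space of the
polydisk, or more generally of a product of balls $\Omega\subseteq\C^d$, have approximation
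numbers decaying like $\e^{-c\,n^{1/d}}$. For an operator $T$, put
$a_n(T)=\inf_{{\rm rank}\,R<n}\|T-R\|$ and:
\[
\beta_d^-(T)=\liminf_{n\to\infty}\,[a_{n^d}(T)]^{1/n}\,,\qquad
\beta_d^+(T)=\limsup_{n\to\infty}\,[a_{n^d}(T)]^{1/n}\,.
\]
Their common value, if any, is $\beta_d(T)$. The problem is thus to know when
$\beta_d^+(C_\Phi)<1$.

Let $\tau$ be the normalized Monge-Amp\`ere capacity in $\Omega$ and
$\Gamma(A)=\exp\big[-(d!/\tau(A))^{1/d}\big]$. For $d=1$, Li, Queff\'elec and
Rodr\'{\i}guez-Piazza \cite{SRF} proved the spectral radius type formula:
\begin{equation}\label{SR}
\beta_d(C_\Phi)=\Gamma\big(\Phi(\Omega)\big)\,,
\end{equation}
and in that case $\beta_1(C_\Phi)<1$ exactly when $\|\Phi\|_\infty<1$. For $d\geq2$, the condition
$\|\Phi\|_\infty<1$ remains sufficient (\cite{BLQR}). Under this condition, a non-degenerate
symbol satisfies (\cite[Theorem~6.4]{LQR}, \cite{Pluri}):
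\begin{equation}\label{known}
\Gamma\big(\Phi(\Omega)\big)\leq\beta_d^-(C_\Phi)\leq\beta_d^+(C_\Phi)
\leq\Gamma\big(\overline{\Phi(\Omega)}\big)\,.
\end{equation}
This rests on the solution of Kolmogorov's problem on the widths attached to a fixed compact set,
due to Zakharyuta and Nivoche (\cite{Zak}, \cite{Niv}; see \cite{BN} and \cite{Fin} for other
proofs and extensions).

The main theorem of \cite{LQR} (Theorem~5.12 there) is that the condition is not necessary: some
non-degenerate symbol of $\D^2$ has $\|\Phi\|_\infty=1$ and $\beta_2^+(C_\Phi)<1$. In
\cite{Extremal}, the same authors made the image touch $\T^2$ at a point. They left open the case
of the ball, and the problem of explaining the difference with dimension one. In \cite{Surj}, they
showed that the image of the symbol does not determine $\beta_d^\pm$ in general. We know of no
earlier necessary and sufficient condition.
\medskip

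We attach to each symbol a function $\kappa_\Phi(t)$. It is the least capacity of the
$\e^{-t}$-neighborhood of a compact set which carries the Hilbert-Schmidt norm of $C_\Phi$ up to
an error $\e^{-t}$; see \eqref{kappa}. Our main results (Theorems~\ref{main} and \ref{exact}) are
that, for every $d$, every product of balls and every symbol:
\begin{align*}
\beta_d^+(C_\Phi)<1\quad&\Longleftrightarrow\quad\limsup_{t\to\infty}\kappa_\Phi(t)<\infty\,,\\
\text{\eqref{SR} holds}\quad&\Longleftrightarrow\quad
\lim_{t\to\infty}\kappa_\Phi(t)=\tau\big(\Phi(\Omega)\big)\,.
\end{align*}
This explains the role of the dimension. A connected set reaching the boundary has infinite
capacity in the disk, whereas for $d\geq2$ analytic disks have capacity zero.
\medskip

Section~\ref{sec:prelim} compares widths and capacities, uniformly over all compact subsets of
$\Omega$. The two criteria are proved in Sections~\ref{sec:crit} and \ref{sec:exact}. The first one
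determines $\log(1/\beta_d^+)$ up to factors depending only on $d$. We do not obtain an exact value
for all symbols, but we show that these factors have the right order and cannot be removed. In
Section~\ref{sec:image}, we prove that the least value of $\beta_d^+$ among the symbols whose image
is a given domain $U$ is exactly $\Gamma(U)$. This yields examples with dense image, also on the
ball. We then build a continuous symbol with $\Phi(\T^d)=\overline\D^d$ and $\beta_d^+$ as small
as we wish. Section~\ref{sec:fail} disproves \eqref{SR} for non-degenerate symbols with
$\|\Phi\|_\infty<1$: each inequality in \eqref{known} can be strict.

\subsection{Notation}

Throughout, $\Omega$ is a product of Euclidean unit balls of dimensions $d_1,\dots,d_p$, with sum
$d$, and $|\cdot|$ is the norm whose unit ball is $\Omega$. The rotation invariant probability on
the product of the spheres, or on $\T$, is $m$. The reproducing kernel of $H^2=H^2(\Omega)$ is
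$K_a(z)=\prod_i(1-\langle z^i,a^i\rangle)^{-d_i}$. We set $k_a=K_a/\|K_a\|$ and note that
$1\leq\|K_a\|^2\leq(1-|a|)^{-d}$.

A \emph{symbol} is a holomorphic map $\Phi\colon\Omega\to\Omega$ such that $C_\Phi$ is bounded on
$H^2$. It is \emph{non-degenerate} if its Jacobian is not identically zero. Its radial limit is
$\Phi^*$.

Let $\varphi_a$ be the usual involution of $\Omega$ exchanging $0$ and $a$. The pseudo-hyperbolic
distance is $\rho(z,a)=|\varphi_a(z)|$. For a compact set $E\subseteq\Omega$ and $0<\delta<1$, let:
\[
E^\delta=\{z\in\Omega\,;\ \rho(z,a)\leq\delta\text{ for some }a\in E\}\,.
\]
The Schwarz-Pick lemma, applied to linear forms of norm one, gives:
\begin{equation}\label{SP}
|z-a|\leq2\rho(z,a)\,,\qquad 1-\rho(z,a)\leq2\,\frac{1-|z|}{1-|a|}\,\cdot
\end{equation}

For a finite-dimensional subspace $W$ of $H^2$, put $D_W(z)=\dist(k_z,W)$. Since
$|\langle k_z,k_a\rangle|^2\geq(1-\rho(z,a)^2)^d$, we have
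$\min_{|\lambda|=1}\|k_z-\lambda k_a\|^2\leq2d\,\rho(z,a)^2$, so:
\begin{equation}\label{lip}
|D_W(z)-D_W(a)|\leq\sqrt{2d}\,\rho(z,a)\,.
\end{equation}
If $W$ is spanned by the kernels at the points of a finite set $Z$, we write $D_Z$. Thus $D_Z(z)$
is the maximum of $|f(z)|/\|K_z\|$ over the $f$ in the unit ball of $H^2$ which vanish on $Z$.
The \emph{widths} of $E$ are:
\[
w_n(E)=\inf_{\dim W\leq n}\ \sup_{z\in E}D_W(z)\,.
\]

\subsection{Background on capacity}

We write psh for plurisubharmonic, and $dd^c=\frac i\pi\partial\bar\partial$. The capacity of a
Borel set $A\subseteq\Omega$, normalized as in \cite{LQR}, is:
\[
\tau(A)=\sup\Big\{\int_A(dd^cu)^d\,;\ u\text{ psh on }\Omega,\ -1\leq u\leq0\Big\}\in[0,\infty]\,.
\]
The following facts are classical (\cite{BT}, \cite{Kli}). The capacity is countably subadditive.
It is continuous along increasing sequences of Borel sets and decreasing sequences of compact sets.
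It decreases when the ambient domain grows. Pluripolar sets lie in open sets of arbitrarily small
capacity. In $\D^d$, we have $\tau(\prod_j r_j\overline\D)=\prod_j1/\log(1/r_j)$.

For $L$ compact, $u_L$ is the upper regularization of the supremum of the psh functions $v\leq0$
with $v\leq-1$ on $L$. It tends to $0$ at $\partial\Omega$. It equals $-1$ in the interior of $L$,
and on $L$ outside a pluripolar set. The measure $(dd^cu_L)^d$ is carried by $L$ and has mass
$\tau(L)$. If $L$ is a finite union of closed balls, then $u_L$ is continuous and:
\begin{equation}\label{level}
\tau(\{u_L\leq-s\})=s^{-d}\tau(L)\,,\qquad0<s<1\,.
\end{equation}
If $L$, $M$ are compact and $u_M\leq-s<0$ on $L$, then $u_M\leq s\,u_L$, and integration by parts
(\cite{Ceg}) gives:
\begin{equation}\label{ibp}
\tau(M)\geq\int_\Omega(-u_L)\,(dd^cu_M)^d\geq s^d\int_\Omega(-u_L)\,(dd^cu_L)^d=s^d\tau(L)\,.
\end{equation}
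The \emph{comparison principle} states that
$\int_{\{v<u\}}(dd^cu)^d\leq\int_{\{v<u\}}(dd^cv)^d$ for bounded psh functions such that
$\liminf_{z\to\partial\Omega}(v-u)\geq0$.

The \emph{Green function} $g_Z$ of a finite set $Z\subseteq\Omega$ is the largest psh function
$g\leq0$ such that $g(z)\leq\log|z-a|+O(1)$ near each $a\in Z$. By Lelong's theorem (\cite{Lel}),
it is continuous off $Z$, tends to $0$ at $\partial\Omega$, and $(dd^cg_Z)^d$ is the counting
measure of $Z$. The extremal function of $\{g_Z\leq-s\}$ is $\max(g_Z/s,-1)$, so:
\begin{equation}\label{green}
\tau(\{g_Z\leq-s\})=s^{-d}\,{\rm card}\,Z\,,\qquad s>0\,.
\end{equation}

\section{Preliminary results on widths and capacities}\label{sec:prelim}

In the disk, $D_Z$ and $\e^{g_Z}$ both equal the modulus of the Blaschke product with zeros $Z$.
The next lemma replaces this identity. What matters is that the constants are polynomial in the
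number of points and independent of their position. The use of Green functions for widths goes
back to Zakharyuta \cite{Zak}. We apply the Ohsawa-Takegoshi theorem as Demailly did in \cite{Dem}
(see also \cite{DT}).

\begin{lemma}\label{key}
There is a constant $C$, depending only on $d$, such that, for $n\geq1$, every set
$Z\subseteq\Omega$ of at most $n$ points satisfies:
\[
C^{-1}n^{-2d}\,\e^{d\,g_Z}\leq D_Z\leq C\,n^{2d}\,\e^{g_Z}\qquad\text{on }\Omega\,.
\]
\end{lemma}

\begin{proof}
The operator $f\mapsto k_a\,(f\circ\varphi_a)$ is unitary, so $D_Z$, like $g_Z$, is invariant under
the maps $\varphi_a$. It is therefore enough to work at the point $0$, with $0\notin Z$.

We first discard the points $a\in Z$ with $|a|>1-1/(2n)$. For each of them, take a linear form
$\ell_a$ of norm one with $\ell_a(a)=|a|$. The product $B$ of the functions
$(|a|-\ell_a)/(1-|a|\ell_a)$ vanishes at these points, $|B|\leq1$, and $B(0)\geq1/2$. Multiplying by
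$B$, or adding $\log|B|$, shows that discarding these points changes $D_Z(0)$ and $\e^{g_Z(0)}$ by
a factor at most $2$.

So assume that $|a|\leq1-1/(2n)$ on $Z$, and put $\eta=1/(8n^2)$. For $|z|\geq1-\eta$ and $a\in Z$,
\eqref{SP} gives $1-\rho(z,a)\leq4n(1-|z|)\leq1/2$. Hence:
\begin{equation}\label{shell}
g_Z(z)\geq\sum_{a\in Z}\log\rho(z,a)\geq-\frac{1-|z|}{\eta}
\geq\max\Big(-1,\frac{\log|z|}\eta\Big)\,,\qquad1-\eta\leq|z|<1\,.
\end{equation}

Let $f$ vanish on $Z$, with $\|f\|\leq1$. For $|z|\leq1-\eta/2$ we have $|f(z)|\leq(4n)^d$, so
$v=\log|f|-d\log(4n)-1$ is at most $-1$ there. By \eqref{shell}, the function equal to $\max(v,g_Z)$
for $|z|<1-\eta/2$ and to $g_Z$ elsewhere is psh. It is non-positive and has logarithmic poles on
$Z$, so it is at most $g_Z$. Thus $|f(0)|\leq\e\,(4n)^d\,\e^{g_Z(0)}$, which is the upper bound.

For the lower bound, extend $g_Z$ by $\eta^{-1}\log|z|$ outside $\Omega$. By \eqref{shell}, the
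extension $g$ is psh on $\C^d$, and $g\leq1$ on $\Omega'=(1+\eta)\Omega$. The Ohsawa-Takegoshi
theorem (\cite{OT}), for extension from a point, gives $f$ holomorphic on $\Omega'$ with:
\[
f(0)=1\,,\qquad\int_{\Omega'}|f|^2\e^{-2d\,g}\,dV\leq C_1\,\e^{-2d\,g(0)}\,,
\]
where $C_1$ depends only on $d$. Since $|z-a|^{-2d}$ is not integrable near $a$, the function $f$
vanishes on $Z$. The mean value inequality on $z+\eta\,\Omega$ gives
$|f(z)|\leq C_2\,\eta^{-d}\e^{-d\,g_Z(0)}$ for $z\in\Omega$. As $D_Z(0)\geq1/\|f\|$, we are done.
\end{proof}

We will use twice the following remark. If $w_{n-1}(E)>0$, there is a set $Z\subseteq E$ of $n$
points such that:
\begin{equation}\label{fekete}
D_{Z\setminus\{a\}}(a)\geq w_{n-1}(E)\qquad\text{for all }a\in Z\,.
\end{equation}
Indeed, choose $Z$ maximizing the Gram determinant of $(k_a)_{a\in Z}$. Then each $a\in Z$
maximizes $D_{Z\setminus\{a\}}$ on $E$.

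\begin{proposition}\label{uniform}
Let $\theta_n=C_0\,n^{2d+1}$, where $C_0$ is a large constant depending only on $d$. For every
compact set $E\subseteq\Omega$, $n\geq1$ and $0<\delta<1$:

$1)$ if $\tau(E^\delta)<n\,[\log(\theta_n/\delta^2)]^{-d}$, then $w_{n-1}(E)\leq3d\,\delta$;

$2)$ if $w_n(E)\leq\delta<1/\theta_n$, then
$\tau(E^\delta)\leq d^d\,n\,\big[\log\big(1/(\theta_n\delta)\big)\big]^{-d}$.
\end{proposition}

\begin{proof}
$1)$ Suppose that $w_{n-1}(E)>3d\,\delta$, and take $Z$ as in \eqref{fekete}. Put
$A=\log(\theta_n/\delta^2)$. If $a\in Z$ and $\rho(z,a)=\delta$, then
$D_{Z\setminus\{a\}}(z)>\delta$ by \eqref{lip}, and Lemma~\ref{key} gives:
\[
g_Z(z)\geq g_{Z\setminus\{a\}}(z)+\log\rho(z,a)>-A\,.
\]
So $g_Z>-A$ near the boundary of $Z^\delta$. The function equal to $g_Z$ on $Z^\delta$ and to
$\max(g_Z,-A)$ elsewhere is then psh, hence at most $g_Z$. It follows that
$\{g_Z\leq-s\}\subseteq Z^\delta\subseteq E^\delta$ for all $s>A$. By \eqref{green},
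$\tau(E^\delta)\geq nA^{-d}$, contrary to the assumption.

$2)$ Take $W$ of dimension at most $n$ with $D_W\leq2\delta$ on $E$, and let $P$ be the orthogonal
projection onto $W$. Choose $Z\subseteq E$ such that $(Pk_a)_{a\in Z}$ is a basis of the span of
$\{Pk_z\,;\ z\in E\}$, of maximal volume. By Cramer's rule, for $z\in E$ we have
$Pk_z=\sum_{a\in Z}c_aPk_a$ with $|c_a|\leq1$. Hence $D_Z\leq2(n+1)\delta$ on $E$, and
$D_Z\leq(2n+2+\sqrt{2d})\,\delta$ on $E^\delta$. By Lemma~\ref{key},
$d\,g_Z\leq\log(\theta_n\delta)$ on $E^\delta$, and \eqref{green} ends the proof.
\end{proof}

For a fixed compact set, the exact asymptotics are known. They are not needed in
Section~\ref{sec:crit}.

\begin{theorem}[Zakharyuta-Nivoche; in this form {\cite[Theorem~1.1]{BN}}]\label{ZN}
Let $L\subseteq\Omega$ be compact and not pluripolar. The Kolmogorov numbers of the restriction map
$J\colon H^\infty(\Omega)\to{\cal C}(L)$ satisfy $[d_n(J)]^{1/n^{1/d}}\to\Gamma(L)$.
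\end{theorem}

\begin{lemma}\label{fixed}
For such a set $L$, we have $[w_n(L)]^{1/n^{1/d}}\to\Gamma(L)$.
\end{lemma}

\begin{proof}
Let $J_2\colon H^2\to{\cal C}(L)$ be the restriction map. As $\|K_z\|$ is bounded on $L$, the width
$w_{n-1}(L)$ is comparable to $a_n(J_2)$, and $a_n(J_2)\geq d_n(J)$. Conversely, let $S_l$ be the
Taylor projection onto the polynomials of degree $<l$. A homogeneous polynomial $P$ of degree $k$
satisfies $|P(z)|\leq(k+1)^{d/2}|z|^k\|P\|$. Hence $\|S_l\|_{H^2\to H^\infty}\leq l^d$, and
$\|J_2-JS_l\|\lesssim r^l$ for some $r<1$. Since $a_n(J)\leq\sqrt{2n}\,d_n(J)$
(\cite[Proposition~2.4.6]{CS}), we get $a_n(J_2)\lesssim l^d\sqrt n\,d_n(J)+r^l$. Take $l=n^2$.
\end{proof}

\section{The criterion}\label{sec:crit}

Let $\Phi\colon\Omega\to\Omega$ be holomorphic, and let $\mu$ be its pull-back measure, that is,
the image of $m$ under $\Phi^*$. With the convention $\|K_z\|=\infty$ on $\partial\Omega$, put:
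\[
d\nu(z)=\|K_z\|^2\,d\mu(z)\,.
\]
Summing over the normalized monomials shows that $\nu(\overline\Omega)$ is the square of the
Hilbert-Schmidt norm of $C_\Phi$. When it is finite, $\mu$ is carried by $\Omega$ and
$\|C_\Phi f\|^2=\int|f|^2d\mu$ on $H^2$. Computing the Hilbert-Schmidt norm of $C_\Phi$ on
$W^\perp$ then gives:
\begin{equation}\label{tail}
\sum_{j>n}[a_j(C_\Phi)]^2=\min_{\dim W\leq n}\int_\Omega D_W^2\,d\nu\,.
\end{equation}

From now on, $t>0$ and $\delta=\e^{-t}$. A \emph{$t$-carrier} is a compact set $E\subseteq\Omega$
such that $\nu(\overline\Omega\setminus E)\leq\delta^2$. We define:
\begin{equation}\label{kappa}
\kappa_\Phi(t)=\inf\{\tau(E^\delta)\,;\ E\text{ is a $t$-carrier}\}\,,\qquad
\kappa^+(\Phi)=\limsup_{t\to\infty}\kappa_\Phi(t)\,.
\end{equation}
If $C_\Phi$ is not Hilbert-Schmidt, there is no carrier and $\kappa_\Phi\equiv\infty$. By
\eqref{tail}, every $t$-carrier $E$ satisfies:
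\begin{equation}\label{carrier}
[a_{n+1}(C_\Phi)]^2\leq\nu(\Omega)\,[w_n(E)]^2+\delta^2\,.
\end{equation}

Here is our main theorem, with the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}\label{main}
A symbol $\Phi$ satisfies $\beta_d^+(C_\Phi)<1$ if and only if $\kappa^+(\Phi)<\infty$. More
precisely:
\begin{equation}\label{twosided}
\exp\bigg(-\frac{2d}{[\kappa^+(\Phi)]^{1/d}}\bigg)\leq\beta_d^+(C_\Phi)
\leq\exp\bigg(-\frac1{2\,[\kappa^+(\Phi)]^{1/d}}\bigg)\,.
\end{equation}
Moreover, for every $s>0$, we have $a_n(C_\Phi)\lesssim\e^{-c\,n^{1/s}}$ for some $c>0$ if and only
if $\kappa_\Phi(t)=O(t^{s-d})$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Write $a_n=a_n(C_\Phi)$, and set:
\[
\alpha=\liminf_{n\to\infty}n^{-1/s}\log(1/a_n)\,,\qquad
\lambda=\limsup_{t\to\infty}t^{d-s}\kappa_\Phi(t)\,.
\]
We prove that $(2^d\lambda)^{-1/s}\leq\alpha\leq2\,(d^d/\lambda)^{1/s}$. This gives all the
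assertions, since $\beta_d^+(C_\Phi)=\e^{-\alpha}$ when $s=d$.

Let $\lambda<c<\infty$ and $n=\lceil2^dc\,t^s\rceil$. Since $\log\theta_n=O(\log t)$, we have
$n\,[\log(\theta_n/\delta^2)]^{-d}\sim c\,t^{s-d}$, which exceeds $\kappa_\Phi(t)$ for large $t$.
By Proposition~\ref{uniform},\,$1)$, some $t$-carrier has $w_{n-1}(E)\leq3d\,\delta$. Then
\eqref{carrier} gives $a_n\lesssim\e^{-t}$. As $n$ takes all large values,
$\alpha\geq(2^dc)^{-1/s}$.

Let now $0<c<\alpha$. Then $C_\Phi$ is Hilbert-Schmidt, and
$\sum_{j>n}a_j^2\leq\exp(-2c\,n^{1/s})$ for large $n$. Take $t$ large and
$n=\lceil(2t/c)^s\rceil$. By \eqref{tail}, there is $W$ of dimension at most $n$ with
$\int D_W^2\,d\nu\leq\delta^4$. The set $E=\{D_W\leq\delta\}$ is compact, because $k_z\to0$ weakly
as $z\to\partial\Omega$. By Markov's inequality, it is a $t$-carrier. Since $w_n(E)\leq\delta$,
Proposition~\ref{uniform},\,$2)$ gives:
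\[
\kappa_\Phi(t)\leq d^d\,n\,(t-\log\theta_n)^{-d}\,.
\]
Hence $\lambda\leq d^d(2/c)^s$, as required.
\end{proof}

\noindent{\bf Example.} The symbol of \cite[Theorem~5.12]{LQR} has its image in a set where $z_1$
stays in a Stolz angle at $1$ and $|z_2|\leq\exp(-c\,|1-z_1|^{-\theta})$, with $0<\theta<1$. It
satisfies $\nu(|1-z_1|<h)\lesssim h^{1/\theta-1}$. Cutting this set at $|1-z_1|=\e^{-Bt}$, with $B$
a large constant, gives a $t$-carrier. The part where $|1-z_1|\approx2^{-j}$ is covered by a bounded
number of products of a pseudo-hyperbolic disk of radius $1/2$ with a disk of radius
$\exp(-c'2^{j\theta})$. Hence $\kappa_\Phi(t)\lesssim\sum_{j\lesssim t}(2^{-j\theta}+1/t)\lesssim1$,
and we recover that theorem.

\section{The spectral radius type formula}\label{sec:exact}

In this section, $\Phi$ is a symbol and $U=\Phi(\Omega)$. The critical values of $\Phi$ lie in
countably many complex submanifolds of dimension $<d$, so they form a pluripolar set. Thus
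$\tau(U)=0$ if $\Phi$ is degenerate. Otherwise, $\tau(U)>0$ is the supremum of $\tau(L)$ over the
finite unions $L$ of closed balls contained in the image of the set of regular points. We call such
sets \emph{inner sets}. Each of them lies in $\Phi(r\Omega)$ for some $r<1$.

\subsection{Lower bounds}

For $\|\Phi\|_\infty<1$, the first inequality below is in \cite{Pluri}.

\begin{lemma}\label{lower}
We have $\beta_d^-(C_\Phi)\geq\Gamma(U)$ and $\liminf_{t\to\infty}\kappa_\Phi(t)\geq\tau(U)$.
Moreover, for each inner set $L$, there is $C_L$ such that, for large $t$ and every $t$-carrier $E$:
\begin{equation}\label{massL}
\tau(E^\delta)\geq\int_\Omega(-u_L)\,(dd^cu_{E^\delta})^d\geq(1-C_L\delta^2)^d\,\tau(L)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $L\subseteq\Phi(r\Omega)$ be an inner set. Then $\sup_L|f|\lesssim\|C_\Phi f\|$, so
$w_n(L)\lesssim a_{n+1}(C_\Phi)$. Lemma~\ref{fixed} gives $\beta_d^-(C_\Phi)\geq\Gamma(L)$, and the
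first inequality follows.

The psh function $\psi=1+u_{E^\delta}\circ\Phi$ has values in $[0,1]$. For $|z|<r<s<1$, the
Poisson-Szeg\H o inequality reads $\psi(z)\leq\int|k_{z/s}(\zeta)|^2\psi(s\zeta)\,dm(\zeta)$. If
$\Phi^*(\zeta)\in E$, then $\psi(s\zeta)=0$ for $s$ near $1$. Letting $s\to1$, we get
$\psi\leq C_L\,\mu(\overline\Omega\setminus E)\leq C_L\delta^2$ on $r\Omega$. So
$u_{E^\delta}\leq-1+C_L\delta^2$ on $L$. Now \eqref{ibp} gives \eqref{massL}, and hence the second
inequality.
\end{proof}

\subsection{The case of equality}

\begin{theorem}\label{exact}
The limit $\beta_d(C_\Phi)$ exists and equals $\Gamma(U)$ if and only if
$\kappa_\Phi(t)\to\tau(U)$ as $t\to\infty$.

Moreover, if $\Phi$ is non-degenerate and $\liminf_{t\to\infty}\kappa_\Phi(t)=\tau(U)$, then
$\beta_d^-(C_\Phi)=\Gamma(U)$.
\end{theorem}

\begin{proof}
The case $\tau(U)=\infty$ follows from Lemma~\ref{lower}, and the case $\tau(U)=0$ from
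Theorem~\ref{main}. Assume that $0<\tau(U)<\infty$, and fix $0<\eta<1/3$ and $\eps>0$. In each
direction, we will choose a finite union of closed balls $L$ and a carrier $E$, and write:
\[
u=u_L\,,\qquad L'=\{u\leq-1+3\eta\}\,,\qquad E'=E\cap\{u\geq-1+3\eta\}\,.
\]
Then $E\subseteq L'\cup E'$, and the task is to show that $E'$ is negligible.
\medskip

\noindent{\sl Sufficiency.} Take an inner set $L$ with $\tau(L)>\tau(U)-\eps$. Let $t$ be large and
such that some $t$-carrier has $\tau(E^\delta)<\tau(U)+\eps$. Put $v=u_{E^\delta}$. By
\eqref{massL}:
\[
\int_\Omega(1+u)\,(dd^cv)^d\leq3\eps\,.
\]
As $u$ is uniformly continuous, \eqref{SP} shows that $u>-1+2\eta$ on $(E')^\delta$. Let $\varphi$
be psh with $-1\leq\varphi\leq0$. The set $G=\{v<u-\eta+\eta\varphi\}$ contains $(E')^\delta$ up to
a pluripolar set, and $1+u>\eta$ on $G$. The comparison principle gives:
\[
\eta^d\int_{(E')^\delta}(dd^c\varphi)^d\leq\int_G\big(dd^c(u+\eta\varphi)\big)^d
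\leq\int_G(dd^cv)^d\leq\frac{3\eps}\eta\,\cdot
\]
Therefore $\tau\big((E')^\delta\big)\leq3\eps\,\eta^{-d-1}$. Set:
\[
n_1=\Big\lceil\big((1-3\eta)^{-d}\tau(U)+\eps\big)\frac{t^d}{d!}\Big\rceil\,,\qquad
n_2=\big\lceil2^{d+2}\eps\,\eta^{-d-1}t^d\big\rceil\,.
\]
By \eqref{level} and Lemma~\ref{fixed}, $w_{n_1}(L')\leq\delta$. By
Proposition~\ref{uniform},\,$1)$, $w_{n_2}(E')\leq3d\,\delta$. Hence
$w_{n_1+n_2}(E)\leq3d\,\delta$, and \eqref{carrier} gives $a_{n_1+n_2+1}(C_\Phi)\lesssim\e^{-t}$.

Now let $t\to\infty$, then $\eps\to0$, then $\eta\to0$. If $\kappa_\Phi(t)\to\tau(U)$, all large $t$
are allowed, and we get $\beta_d^+(C_\Phi)\leq\Gamma(U)$. If only the lower limit is $\tau(U)$, a
sequence of $t$'s is allowed, and we get $\beta_d^-(C_\Phi)\leq\Gamma(U)$. Lemma~\ref{lower} gives
the reverse inequalities.
\medskip

\noindent{\sl Necessity.} Assume that $\beta_d(C_\Phi)=\Gamma(U)$. We compare $C_\Phi$ with
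$C_{\Phi_r}$, where $\Phi_r(z)=\Phi(rz)$, by means of determinants; related volume comparisons
appear in \cite{Fin}. Put:
\[
\Lambda_\Phi(T)=\log\det(I+\e^{2T}C_\Phi^*C_\Phi)
=\sum_n\log\big(1+\e^{2T}[a_n(C_\Phi)]^2\big)\,.
\]
Since $\int_0^\infty\big(T-(d!\,x/c)^{1/d}\big)^+dx=c\,T^{d+1}/(d+1)!$, the assumption and
Lemma~\ref{lower}, applied to $\Phi_r$, give:
\[
\lim_{T\to\infty}\frac{\Lambda_\Phi(T)}{T^{d+1}}=\frac{2\,\tau(U)}{(d+1)!}\,,\qquad
\liminf_{T\to\infty}\frac{\Lambda_{\Phi_r}(T)}{T^{d+1}}
\geq\frac{2\,\tau\big(\Phi(r\Omega)\big)}{(d+1)!}\,\cdot
\]
So we can fix $r<1$ such that $\Lambda_\Phi(T)-\Lambda_{\Phi_r}(T)\leq\eps\,T^{d+1}$ for large $T$.
Fix a finite union of closed balls $L\supseteq\Phi(r\overline\Omega)$ with
$\tau(L)\leq\tau(U)+\eps$. Let $t$ be large, $T=5t/\eta$ and $n=\lceil\eps\,T^{d+1}/t\rceil$.
\smallskip

{\sl Step 1: choice of a carrier.} Equip $H^2$ with the Hilbert norm given by
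$\|f\|_T^2=\|f\|^2+\e^{2T}\|C_{\Phi_r}f\|^2$. For this norm, the non-negative form
$\e^{2T}(\|C_\Phi f\|^2-\|C_{\Phi_r}f\|^2)$ defines a trace class operator $Q\geq0$, and:
\[
\log\det(I+Q)=\Lambda_\Phi(T)-\Lambda_{\Phi_r}(T)\leq\eps\,T^{d+1}\,.
\]
So $Q$ has at most $n$ eigenvalues larger than $\e^t$. Let $V$ be the orthogonal complement of the
corresponding eigenvectors, and $(e_i)$ an orthonormal basis of $V$, both for $\|\cdot\|_T$. We use
$x/(1+x)\leq\log(1+x)$ twice. First, the trace of $Q$ on $V$ is at most $2\e^t\eps\,T^{d+1}$.
Second, the trace of the form $\e^{2T}\|C_{\Phi_r}f\|^2$ for $\|\cdot\|_T$ is at most
$\Lambda_{\Phi_r}(T)=O(T^{d+1})$. Hence, for large $t$:
\[
\e^{2T}\int_\Omega\sum_i|e_i|^2\,d\mu\leq\e^{2t}\,.
\]
The set where $\sum_i|e_i(z)|^2>\e^{6t-2T}\|K_z\|^2$ thus has $\nu$-measure at most $\e^{-4t}$. Its
complement contains a $t$-carrier $E$, and:
\begin{equation}\label{onV}
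|f(z)|\leq\e^{3t-T}\|K_z\|\,\|f\|_T\qquad\text{for }f\in V,\ z\in E\,.
\end{equation}

{\sl Step 2: multipliers.} By Bremermann's theorem (\cite{Bre}; see also \cite{Sib}), a continuous
psh function on a pseudoconvex domain is, on each compact set, a uniform limit of finite maxima of
functions $c\log|h|$, with $c>0$ and $h$ holomorphic. Apply it to $u(sz)$, with $s<1$ close to $1$.
We get finitely many pairs $(c_l,h_l)$, independent of $t$, such that
$u-\eta\leq\max_lc_l\log|h_l|\leq u$ on $\Omega$. For $a\in E'$, choose $l$ with
$c_l\log|h_l(a)|\geq-1+2\eta$, and put $q_a=h_l^{\lceil c_lT\rceil}$. For large $t$:
\[
\|q_a\|_\infty\leq1\,,\qquad\sup_L|q_a|\leq\e^{-T}\,,\qquad
|q_a(a)|\geq\e^{-(1-\eta)T}=\e^{5t-T}\,.
\]

{\sl Step 3: we have $w_n(E')\leq\delta$ for large $t$.} Otherwise, \eqref{fekete} gives a set
$Z\subseteq E'$ of $n+1$ points, and unit vectors $f_a\in H^2$, $a\in Z$, such that $f_a$ vanishes
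on $Z\setminus\{a\}$ and $|f_a(a)|>\e^{-t}\|K_a\|$. Since $\Phi(r\overline\Omega)\subseteq L$, we
have $\|q_af_a\|_T^2\leq1+\sup_L\|K_z\|^2$, a constant. As ${\rm codim}\,V\leq n$, some combination
$f=\sum_ab_aq_af_a$ with $\max|b_a|=1$ belongs to $V$. At a point $a$ where $|b_a|=1$, \eqref{onV}
gives $\e^{4t-T}\lesssim(n+1)\,\e^{3t-T}$. This is false for large $t$.
\smallskip

Finally, $E^\delta\subseteq(L')^\delta\cup(E')^\delta$. By \eqref{level} and
Proposition~\ref{uniform},\,$2)$:
\[
\kappa^+(\Phi)\leq(1-3\eta)^{-d}\big(\tau(U)+\eps\big)+d^d\,\eps\,(5/\eta)^{d+1}\,.
\]
Letting $\eps\to0$, then $\eta\to0$, we get $\kappa^+(\Phi)\leq\tau(U)$. Lemma~\ref{lower} ends the
proof.
\end{proof}

\subsection{A remark on the constants}

\begin{proposition}\label{const}
For $d\geq2$, there are symbols $\Phi_1$, $\Phi_2$ of $\D^d$ such that $\kappa_{\Phi_i}(t)\to1$ and:
\[
\log\frac1{\beta_d(C_{\Phi_1})}=(d!)^{1/d}\geq\frac d\e\,,\qquad
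\log\frac1{\beta_d(C_{\Phi_2})}=\Big(\frac{d^d}{(d-1)^{d-1}}\Big)^{1/d}\leq2\,.
\]
\end{proposition}

These two values differ, so $\beta_d^+$ is not a function of $\kappa^+$. They also show that the
constants $2d$ and $1/2$ in \eqref{twosided} are optimal up to the absolute factors $2\e$ and $4$.

\begin{proof}
Take $\Phi_1(z)=z/\e$. Its operator is diagonal, with eigenvalues $\e^{-|\alpha|}$,
$\alpha\in{\mathbb N}^d$. This gives $\beta_d(C_{\Phi_1})$, and Theorem~\ref{exact} applies.

By a theorem of C.~Bishop \cite{Bis}, every rotation invariant probability on $\overline\D$ which
integrates $\log|z|$ is the pull-back measure of a holomorphic self-map $h$ of $\D$. Choose the
one giving mass $c\,\e^{-2j}$ to the circle of radius $r_j=\exp(-j^{1-d})$, $j\geq1$. Let
$\Phi_2(z)=(h(z_1),0,\dots,0)$. The powers of $h$ are orthogonal, so
$[a_{n+1}(C_{\Phi_2})]^2=c\sum_j\exp(-2j-2nj^{1-d})$. Hence
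$\log(1/a_n)\sim\min_{x>0}(x+nx^{1-d})$, which gives $\beta_d(C_{\Phi_2})$.

For $j=\lceil(1+\eps)t\rceil$ and $t$ large, $r_j\overline\D\times\{0\}$ is a $t$-carrier. Its
$\delta$-neighborhood is a polydisk, whose capacity tends to $(1+\eps)^{d-1}$. For
$j=\lfloor(1-\eps)t\rfloor$, every $t$-carrier $E$ contains the circle $r_j\T\times\{0\}$, except
for a proportion $O(\e^{-2\eps t})$ of it. The Poisson kernel of $r_j\D$ is $O(t^{d-1})$ on
$r_j^{1+\eps}\overline\D$. So $u_{E^\delta}\leq-1+o(1)$ on the closed polydisk with radii
$r_j^{1+\eps},\delta/2,\dots,\delta/2$. By \eqref{ibp},
$\liminf\kappa_{\Phi_2}(t)\geq(1-\eps)^{d-1}/(1+\eps)$. Let $\eps\to0$.
\end{proof}

\section{Symbols with large image}\label{sec:image}

\subsection{Prescribed image}

\begin{lemma}\label{conc}
Let $L_1\subseteq L_2\subseteq\cdots$ be compact subsets of $\Omega$. There are numbers $\eps_j>0$
with the following property. If $\Phi\colon\Omega\to\Omega$ is holomorphic and
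$\mu(\overline\Omega\setminus L_j)\leq\eps_j$ for all $j$, then $C_\Phi$ is Hilbert-Schmidt and
$\kappa^+(\Phi)\leq\sup_j\tau(L_j)$.
\end{lemma}

\begin{proof}
Choose $t_j\uparrow\infty$ such that $\tau(L_j^\delta)\leq\tau(L_j)+1/j$ for $t\geq t_j$. Put
$\eps_j=2^{-j}\e^{-2t_{j+1}}/\max_{L_{j+1}}\|K_z\|^2$. Then $\mu$ is carried by $\bigcup_jL_j$, and:
\[
\nu(\overline\Omega\setminus L_j)=\sum_{l\geq j}\nu(L_{l+1}\setminus L_l)\leq\e^{-2t_{j+1}}\,.
\]
So $\nu$ is finite, and $\kappa_\Phi(t)\leq\tau(L_j)+1/j$ for $t_j\leq t\leq t_{j+1}$.
\end{proof}

Surjective self-maps of $\D$ with very concentrated boundary values were built in \cite{LLQR} and
\cite{Surj}, and were used in \cite{Surj} to change a symbol without changing its image. We give a
variant of the barrier construction of \cite{LLQR}, whose details will be needed later.

\begin{lemma}\label{onto}
Let $0=r_0<r_1<r_2<\cdots$ tend to $1$, and let $\eta_j>0$. There is a holomorphic surjection
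$\chi\colon\D\to\D$ such that $m(|\chi^*|>r_j)\leq\eta_j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
In the annulus $\{r_{j-1}<|w|^2<r_j\}$, take a circle $\Sigma_j$ surrounding $0$, whose center is
purely imaginary and non-zero. It meets the real axis, and also $-\Sigma_j$, exactly at two points
$\pm x_j$, with $x_j>0$. Let $\gamma_j$, the \emph{gate}, be an open arc of $\Sigma_j$ containing
$x_j$ but not $-x_j$. Put:
\[
S=(-1,-x_1]\cup\bigcup_{j\geq1}(\Sigma_j\setminus\gamma_j)\,,\qquad G=\D\setminus S\,.
\]
The open set $G$ is connected through the gates, and its complement in the sphere is connected. Let
$\phi\colon\D\to G$ be conformal with $\phi(0)=0$, and let $\chi=\phi^2$. Since
$S\cap(-S)=\emptyset$, the map $\chi$ is onto. By the maximum principle, $m(|\chi^*|>r_j)$ is at
most the harmonic measure of $\gamma_j$ at $0$ in the disk bounded by $\Sigma_j$. This is at most
$\eta_j$ if $\gamma_j$ is short enough, whatever the other circles and gates are.
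\end{proof}

Forn\ae ss and Stout (\cite{FS1}, \cite{FS2}) proved that every connected paracompact complex
manifold of dimension $n$ is a holomorphic image of $\D^n$, and also of the unit ball of $\C^n$.

\begin{theorem}\label{image}
Let $U$ be a connected open subset of $\Omega$, or more generally the image of a holomorphic map
$F\colon\D^d\to\Omega$. There is a symbol $\Phi$, with $C_\Phi$ Hilbert-Schmidt, such that:
\[
\Phi(\Omega)=U\qquad\text{and}\qquad\beta_d(C_\Phi)=\Gamma(U)\,.
\]
No symbol with image $U$ has a smaller $\beta_d^-$. In particular, $U$ is the image of a symbol with
$\beta_d^+(C_\Phi)<1$ if and only if $\tau(U)<\infty$.
\end{theorem}

\begin{proof}
By the theorems of Forn\ae ss and Stout, $U=F(\D^d)$ in both cases, and there is a holomorphic
surjection $Y\colon\Omega\to\D^d$, which we normalize by $Y(0)=0$. Let $r_j=1-2^{-j}$ and
$L_j=F(r_{j+1}\overline\D^d)$, and take $\eps_j$ from Lemma~\ref{conc}. Take $\chi$ from
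Lemma~\ref{onto}, with $\eta_j=(r_{j+1}-r_j)\,\eps_j/d$. Put $X_i=\chi\circ Y_i$ and
$\Phi=F\circ(X_1,\dots,X_d)$, so that $\Phi(\Omega)=U$.

Littlewood's subordination principle, applied on each complex line through $0$ to the subharmonic
function $(|\chi|-r_j)^+$, gives:
\[
(r_{j+1}-r_j)\,m(|X_i^*|>r_{j+1})\leq\int_\T(|\chi^*|-r_j)^+\,dm\leq\eta_j\,.
\]
Hence $\mu(\overline\Omega\setminus L_j)\leq\eps_j$, and $\kappa^+(\Phi)\leq\tau(U)$. We conclude
by Lemma~\ref{lower} and Theorem~\ref{exact}.
\end{proof}

\begin{corollary}\label{dense}
Let $d\geq2$, $\eps>0$, and let $P\subseteq\Omega$ be pluripolar. There is a symbol $\Phi$ whose
image is a dense open subset of $\Omega$ containing $P$, and such that $0<\beta_d(C_\Phi)<\eps$.
\end{corollary}

\begin{proof}
Let $P'$ be the trace on $\Omega$ of a dense countable union of complex lines through $0$. The
pluripolar set $P\cup P'$ lies in an open set $U\subseteq\Omega$ of arbitrarily small capacity.
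Since $P'$ is connected and dense, $U$ is connected, and Theorem~\ref{image} applies.
\end{proof}

\subsection{A continuous symbol}

The symbols of \cite{LQR} and \cite{Extremal} are continuous on the closed bidisk, and their images
are thin tubes around an analytic disk. We keep both features, while reaching every boundary point.

\begin{theorem}\label{peano}
Let $d\geq2$ and $\eps>0$. There is a non-degenerate symbol $\Phi$ of $\D^d$, continuous on
$\overline\D^d$, such that:
\[
\Phi(\T^d)=\overline\D^d\qquad\text{and}\qquad\beta_d^+(C_\Phi)<\eps\,.
\]
\end{theorem}

\begin{proof}
We use E.~Bishop's form of the Rudin-Carleson theorem (\cite[Chapter~II, \S12]{Gam}). Let
${\cal K}\subseteq\T$ be closed and of measure zero, and $\Delta>0$ continuous on $\T$. Then every
continuous $f$ on ${\cal K}$ with $|f|\leq\Delta$ extends to a function of the disk algebra
$A(\D)$ with $|f|\leq\Delta$ on $\T$.

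Let ${\cal K}$ be a Cantor set of measure zero. It maps continuously onto $\overline\D^d$, so there
is $\gamma\in A(\D)^d$ with $|\gamma|\leq1$ and $\gamma({\cal K})=\overline\D^d$. Its components are
not constant, hence $\gamma(\D)\subseteq\D^d$. Let $r_j=1-2^{-j}$ and $c>0$. The compact set
$\gamma(r_j\overline\D)$ is pluripolar, since $d\geq2$. So there are $s_j\downarrow0$ such that:
\[
N_j:=\gamma(r_j\overline\D)+s_j\overline\D^d\subseteq\D^d\,,\qquad\tau(N_j)\leq2^{-j}c\,.
\]
Take $\eps_j$ from Lemma~\ref{conc}, for $L_j=N_1\cup\dots\cup N_j$.

Let $x(\zeta)=\dist(\zeta,{\cal K})$ on $\T$. Put $x_0=\infty$, and choose $x_j$ strictly decreasing
to $0$ with:
\[
m(x<x_j)\leq\min\big(\eps_j,\,2^{-j}/\log(1/s_{j+2})\big)\,,\qquad j\geq1\,.
\]
Let $\Delta$ and $\omega$ be the continuous functions of $x$ which equal $r_j$ and $s_{j+1}$
respectively at $x_j$, are affine between these points, and are constant for $x\geq x_1$. On
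${\cal K}$, we have $\Delta=1$ and $\omega=0$.

Choose $\chi\in A(\D)$ with $\chi(\zeta)=\zeta$ on ${\cal K}$ and $|\chi|\leq\Delta$ on $\T$. As
$\log\omega$ is integrable, there is an outer function $\psi$ with modulus $\omega$. It belongs to
$A(\D)$. Indeed, $\log\omega$ is locally Lipschitz off ${\cal K}$, and $|\psi|$, being at most the
Poisson integral of $\omega$, tends to $0$ at the points of ${\cal K}$. Set:
\[
\Phi(z)=\gamma\big(\chi(z_1)\big)+\psi(z_1)\,(0,z_2,\dots,z_d)\,.
\]

Let $z\in\T^d$. If $x_j\leq x(z_1)<x_{j-1}$, then $\Phi(z)\in N_j$. If $z_1\in{\cal K}$, then
$\Phi(z)=\gamma(z_1)$. So $\Phi(\T^d)=\overline\D^d$, and $\Phi(\D^d)\subseteq\D^d$ by the maximum
principle. The Jacobian $(\gamma_1\circ\chi)'\,\psi^{d-1}$ is not identically zero. Finally,
$\mu(\overline\D^d\setminus L_j)\leq m(x<x_j)\leq\eps_j$, so $C_\Phi$ is Hilbert-Schmidt and
$\kappa^+(\Phi)\leq c$. For $c$ small, Theorem~\ref{main} gives $\beta_d^+(C_\Phi)<\eps$.
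\end{proof}

\section{Counterexamples with relatively compact image}\label{sec:fail}

In this section, $\Omega=\D^d$ with $d\geq2$. For $0<R\leq1$, put $b_R=R^{(d!)^{1/d}}$. This is the
value of $\beta_d$ for the symbol $z\mapsto Rz$, and $b_R=\Gamma(R\overline\D^d)$ when $R<1$.

\begin{theorem}\label{fail}
Let $0<R\leq1$ and $0<\eps<b_R$. There is a dense subset $U$ of $R\D^d$, with non-empty interior
and $\Gamma(U)<\eps$, which is the image of symbols inducing Hilbert-Schmidt operators with each of
the following behaviors:

$1)$ $\beta_d(C_\Phi)=\Gamma(U)$;

$2)$ $\beta_d(C_\Phi)=b_R$;

$3)$ if $R<1$: $\beta_d^-(C_\Phi)=\Gamma(U)$ and $\beta_d^+(C_\Phi)=b_R$.
\end{theorem}

For $R<1$, we have $b_R=\Gamma(\overline U)$. So the whole gap in \eqref{known} can occur at any
one of its three inequalities. The proof uses a map whose image has small capacity but becomes
dense quickly.

\begin{lemma}\label{master}
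For every $c>0$, there is a non-degenerate symbol $F$ of $\D^d$, with dense image and $C_F$
Hilbert-Schmidt, such that $\tau\big(F(\D^d)\big)\leq c$ and, for some constant $B$:
\begin{equation}\label{norming}
\|P\|\leq B\,p^B\,\|C_FP\|\quad\text{for all $p\geq1$ and all polynomials $P$ of degree}\leq p\,.
\end{equation}
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{fail}]
Let $\Psi=RF$ and $U=\Psi(\D^d)$. The capacity of $U$ in $\D^d$ is at most its capacity in $R\D^d$,
which is at most $c$. So $\Gamma(U)<\eps$ for $c$ small. Item $1)$ follows from
Theorem~\ref{image}.

$2)$ We have $C_\Psi=C_FC_{R\,{\rm id}}$, so $\beta_d^+(C_\Psi)\leq b_R$. By \eqref{norming},
$a_n(C_\Psi)\geq R^p/(Bp^B)$ for $n=\binom{p+d}d\sim p^d/d!$. Hence $\beta_d(C_\Psi)=b_R$.

$3)$ We take $\Phi=\Psi\circ X$, where $X(z)=(\chi(z_1),\dots,\chi(z_d))$ and $\chi=\phi^2$ is built
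as in Lemma~\ref{onto}. Then $\Phi(\D^d)=U$. Also $C_\Phi=C_XC_\Psi$ with $\|C_X\|\leq1$, so
$\beta_d^+(C_\Phi)\leq b_R$. We now choose the circles and gates inductively. Suppose that $r_l$ and
$\Sigma_l$ are known for $l\leq j$, and $\gamma_l$ for $l<j$.
\smallskip

{\sl Choice of the gate $\gamma_j$.} Let $L_j=\Psi(r_j\overline\D^d)\subseteq U$. Take $t_j\geq j$
such that $\tau(L_j^\delta)\leq\tau(U)+1/j$ for $t=t_j$. Take $\gamma_j$ so short that
$m(|\chi^*|>r_j)\leq(1-R)^d\e^{-2t_j}/d$, whatever the later choices. Then $L_j$ is a $t_j$-carrier
for $\Phi$, and:
\begin{equation}\label{low}
\kappa_\Phi(t_j)\leq\tau(U)+1/j\,.
\end{equation}

{\sl Choice of the circle $\Sigma_{j+1}$.} Define $G_j$, $\phi_j$ and $X^{(j)}$ like $G$, $\phi$
and $X$, but with only the first $j$ circles. Near the closed right half of $\T$, the domain $G_j$
coincides with $\D$. So on this arc its harmonic measure dominates a positive multiple of $m$. After
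squaring, the pull-back measure of $\phi_j^2$ dominates a positive multiple of $m$ on all of $\T$.
Therefore $C_{X^{(j)}}$ is bounded below on $H^2(\D^d)$. By $2)$, there are $n_j\geq j$ and a
subspace $V_j$ of dimension $n_j^d$ such that:
\[
\|f\circ\Psi\circ X^{(j)}\|>\big[(1-1/j)\,b_R\big]^{n_j}\qquad\text{for }f\in V_j,\ \|f\|=1\,.
\]
By compactness, this remains true with $X^{(j)}(s_jz)$ in place of $X^{(j)}(z)$, for some $s_j<1$.
Choose $r_{j+1}>\max(r_j,1-1/j)$ and $\Sigma_{j+1}$ so that $\Sigma_{j+1}$ surrounds
$\phi_j(s_j\overline\D)$. This set then lies in $G$, so $z\mapsto\phi_j(s_jz)$ is subordinate to
$\phi$. Littlewood's principle in each variable gives:
\begin{equation}\label{high}
a_{n_j^d}(C_\Phi)\geq\big[(1-1/j)\,b_R\big]^{n_j}\,.
\end{equation}

By \eqref{high}, $\beta_d^+(C_\Phi)=b_R$. By \eqref{low}, Lemma~\ref{lower} and
Theorem~\ref{exact}, $\beta_d^-(C_\Phi)=\Gamma(U)$.
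\end{proof}

\begin{proof}[Proof of Lemma~\ref{master}]
Let $Z_j$ be the set of points $v$ with coordinates in $2^{-j}({\mathbb Z}+i{\mathbb Z})$ and
$0<|v|\leq1-2^{-j}$. List $Z_1,Z_2,\dots$ one after the other, as a sequence $(v_k)_{k\geq1}$. The
indices $k$ used for $Z_j$ satisfy $2^{j-1}\leq k\lesssim2^{2dj}$. In particular
$|v_k|\leq1-1/(2k)$.

Divide $\T$, up to a countable set, into open arcs $I_k$ with $m(I_k)=c_0\,k^{-d-3}$. Let
$\omega_k$ be the Poisson integral of the indicator of $I_k$, so that $\sum_k\omega_k=1$. Let
$M_k=A\,k^3$ and $\sigma_k=\e^{-M_k/2}$, where $A$ is a large constant. Since $d\geq2$, we have
$\sum_kM_k\,m(I_k)<\infty$. So there are outer functions $h_k$ and $\psi$ with:
\[
\log|h_k|=-\sum_{l\neq k}(M_k+M_l)\,\omega_l\,,\qquad\log|\psi|=-\sum_lM_l\,\omega_l\,.
\]
Let $\zeta_k$ be the midpoint of $I_k$ multiplied by $1-k^{-2d-10}$, and normalize $h_k$ by
$h_k(\zeta_k)>0$. Set:
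\[
F(z)=\sum_{k\geq1}h_k(z_1)\,v_k+\psi(z_1)\,(0,z_2,\dots,z_d)\,.
\]

{\sl The image.} Where $\omega_k\leq1/2$, we have $|h_k|\leq\sigma_k$. So the series converges
locally uniformly. Where $\omega_k>1/2$, we have $|\psi|\leq\sigma_k$, and
$|h_l|\leq\sigma_k\sigma_l$ for $l\neq k$. Hence, for $A$ large:
\begin{equation}\label{tube}
\omega_k(z_1)>1/2\quad\Longrightarrow\quad|F(z)-h_k(z_1)\,v_k|\leq2\sigma_k\,.
\end{equation}
If $\omega_k(z_1)\leq1/2$ for all $k$, then $|F(z)|\leq\sum_k\sigma_k+\sigma_1^2\leq2\sigma_1$.
Thus $F(\D^d)$ lies in the union of the tubes $T_k=\overline\D\,v_k+2\sigma_k\overline\D^d$.

Fix $k$, put $s=1/(4k)$, and suppose for instance that the first coordinate of $v=v_k$ has the
largest modulus. In the linear coordinates $y_1=z_1$ and $y_i=z_i-z_1v^i/v^1$, $i\geq2$, the polydisk
with radii $1-s,s,\dots,s$ is contained in $\D^d$. For $A$ large, independently of $k$, the tube
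$T_k$ lies in $(1-s)\overline\D^d$, and in the closed $y$-polydisk with radii
$1-3s/2,4\sigma_k,\dots,4\sigma_k$; moreover $\log(s/4\sigma_k)\geq M_k/4\geq1$. Therefore:
\[
\tau(T_k)\leq\frac2s\,\Big(\frac4{M_k}\Big)^{d-1}\leq\frac{32}{A\,k^2}\,\cdot
\]
So $F$ maps $\D^d$ into itself, and $\tau\big(F(\D^d)\big)\leq c$ for $A$ large. We now fix $A$. By
\eqref{tube}, $F^*(z)\in T_k$ when $z_1\in I_k$. Since $\sum_k(4k)^d\,m(I_k)<\infty$, the operator
$C_F$ is Hilbert-Schmidt.
\smallskip

{\sl Density.} Outside $I_k$, the Poisson kernel at $\zeta_k$ is
$O\big(k^{-2d-10}/m(I_k)^2\big)=O(k^{-4})$. Hence $1-\omega_k(\zeta_k)=O(k^{-4})$ and
$\log h_k(\zeta_k)=O(1/k)$. By \eqref{tube}, the point $v_k'=F(\zeta_k,0,\dots,0)$ satisfies
$|v_k'-v_k|=O(1/k)$. So every point of $\overline\D^d$ is within $O(2^{-j})$ of some $v_k'$ with
$k\lesssim2^{2dj}$. In particular $F(\D^d)$ is dense. The first component $F_1$ is then not
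constant, and the Jacobian $F_1'\,\psi^{d-1}$ is not identically zero.

Finally, let $P$ have degree at most $p$. Bernstein's inequality gives
$|P(z)-P(z')|\leq d\,p\,\|P\|_\infty|z-z'|$ on $\overline\D^d$. Taking $2^j$ of the order of a large
constant times $p$, we get:
\[
\|P\|\leq\|P\|_\infty\leq2\max_{k\lesssim p^{2d}}|P(v_k')|\,.
\]
Since $|P(v_k')|\leq(1-|\zeta_k|)^{-1/2}\|C_FP\|=k^{d+5}\|C_FP\|$, this proves \eqref{norming}.
\end{proof}

\end{document}
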